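\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\title{Dimension Spectra of Lines and Fractals in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dimH}{\mathrm{dim}_\mathrm{H}}
\newcommand{\uh}{{\upharpoonright}}

\begin{document}
\maketitle

\begin{abstract}
The dimension spectrum of a set is the set of algorithmic dimensions of its points. J. H. Lutz conjectured that the spectrum of every line contains a unit interval, and Stull proved this in the plane. We show that the spectrum of every line, in every Euclidean space, has Lebesgue measure at least 1. More generally, the spectrum of any smooth manifold or self-similar set has measure at least the Hausdorff dimension of the set. We also show that Lutz's conjecture holds in $\R^n$ whenever the Kakeya maximal conjecture does.
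\end{abstract}

\section{Introduction}

Algorithmic dimension assigns to each point $x\in\R^n$ a number $\dim(x)\in[0,n]$ measuring its density of information. The point-to-set principle of J. H. Lutz and N. Lutz~\cite{LutLut18} recovers Hausdorff dimension from relativized versions of these numbers. N. Lutz~\cite{Lutz21} used it to extend intersection and product formulas to arbitrary sets, and he called for a finer understanding of how Kolmogorov complexity relates to geometric measure theory.

The basic object for such a study is the \emph{dimension spectrum}
\[\spec(E)=\{\dim(x):x\in E\}\,.\]
The point-to-set principle gives $\sup\spec(E)\geq\dimH(E)$, but it does not say which values occur. That question is hard even for lines. J. H. Lutz's \emph{dimension spectrum conjecture} asserts that the spectrum of every line contains an interval of length 1.

N. Lutz and Stull~\cite{LutStu22} showed that every planar line has an infinite spectrum, and Stull~\cite{Stull22} proved the conjecture in the plane. For planar polynomial graphs, Koul and Nandakumar~\cite{KouNan26} recently showed that the spectrum has at least two points, and that it contains a unit interval if the coefficients have dimension at most 1. For self-similar sets, J. H. Lutz and Mayordomo~\cite{LutMay08} determined the dimensions of points under computability and separation assumptions. We know of no comparable result for all lines in $\R^n$ when $n\geq3$.

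Our first result holds in every dimension and codimension. We write $|\cdot|$ for Lebesgue measure on $\R$.

\begin{thm}\label{thm:examples}
Let $E\subseteq\R^n$ be a $C^\infty$ submanifold or a self-similar set. Then
\[|\spec(E)|\geq\dimH(E)\,.\]
In particular, the spectrum of every line in $\R^n$ has measure at least 1.
\end{thm}

No computability or separation condition is imposed. The bound is sharp, since an $m$-dimensional coordinate plane has spectrum $[0,m]$. It fails for general compact sets: a compact set of positive volume may consist of random points, and then its spectrum is $\{n\}$. What the sets in Theorem~\ref{thm:examples} share is that $2^{o(r)}$ bits describe them locally to precision $2^{-r}$. We call such sets \emph{tame} (Definition~\ref{def:tame}) and prove the following general principle.

\begin{thm}\label{thm:measure}
If $E\subseteq\R^n$ is tame and Ahlfors $s$-regular, then $|\spec(E)|\geq s$.
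\end{thm}

For lines and planes, we then reduce the step from measure to intervals to the Kakeya problem.

\begin{thm}\label{thm:interval}
Suppose that the Kakeya maximal conjecture holds in $\R^n$, and let $P\subseteq\R^n$ be an affine subspace of dimension $m\geq1$. Then almost all points of $P$ have the same dimension $\alpha$, no point of $P$ has larger dimension, and
\[[\alpha-m,\alpha]\subseteq\spec(P)\,.\]
\end{thm}

Theorems~\ref{thm:examples} and~\ref{thm:measure} are unconditional. Theorem~\ref{thm:interval} is not, and we do not give an unconditional proof of Lutz's conjecture in all dimensions. Its hypothesis is a theorem of C\'ordoba~\cite{Cord77} for $n=2$. For $n=3$ it is proved in a preprint of OpenAI~\cite{OAI26a}, following the solution of the Kakeya set conjecture by Wang and Zahl~\cite{WanZah25}. In general it follows from Sogge's local smoothing conjecture (see~\cite{Tao99}). A further preprint~\cite{OAI26b} concerns local smoothing; we have not examined it and do not rely on it.

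As in~\cite{Lutz21,LutStu22,Stull22}, we build a point in stages, alternating random bits with bits that lower its complexity. The difficulty is that, outside the plane, no formula is known for the complexity of the resulting point. We avoid computing it. In Section~\ref{sec:measure} we take the \emph{least} complexity compatible with a given rate of randomness, so that the lower bound holds by definition. In Section~\ref{sec:interval} we use an intermediate value argument. The two tools have precedents. Lemma~\ref{lem:select} is a form of an online covering argument of Vereshchagin and Vit\'anyi~\cite{VerVit10}. Lemma~\ref{lem:spread} is related to Keleti's work~\cite{Kele16} connecting the Kakeya problem with extensions of line segments.

\section{Classical Fractal Geometry}

A \emph{self-similar set} is a nonempty compact set that is the union of its images under finitely many contracting similarities. A nonempty compact set $E$ is \emph{Ahlfors $s$-regular}, for $s>0$, if it carries a measure $\mu$ with
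\[C^{-1}\rho^s\leq\mu(B_\rho(x))\leq C\rho^s\qquad(x\in E,\ 0<\rho\leq1)\]
for some constant $C$. A self-similar set whose pieces are disjoint is Ahlfors regular, with exponent equal to its similarity dimension. See~\cite{Matt95} for these facts and for Hausdorff dimension.

A \emph{$\delta$-tube} is the $\delta$-neighborhood of a unit segment. The \emph{Kakeya maximal conjecture} in $\R^n$ says that the maximal average over $\delta$-tubes in a given direction maps $L^n(\R^n)$ to $L^n(S^{n-1})$ with norm $O_\ve(\delta^{-\ve})$ for every $\ve>0$. We use it in an equivalent form. Let $\mathcal{N}_\delta g(x)$ be the supremum of the averages of $|g|$ over the $\delta$-tubes whose segments contain $x$.

\begin{thm}[\cite{Tao99}]\label{thm:nikodym}
The Kakeya maximal conjecture holds in $\R^n$ if and only if, for every $\ve>0$, there is a $C_\ve$ such that
\[\|\mathcal{N}_\delta g\|_{L^n(\R^n)}\leq C_\ve\delta^{-\ve}\|g\|_{L^n(\R^n)}\qquad(0<\delta\leq1)\,.\]
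\end{thm}

\section{Algorithmic Fractal Dimensions}

\subsection{Kolmogorov Complexity and Dimension}

We write $K$ for prefix-free Kolmogorov complexity and $K^A$ for its relativization to an oracle $A$; see~\cite{LiVit08}. Finite objects are identified with binary strings, and logarithms are in base 2. We write $\pi\sqsubseteq\sigma$ if $\pi$ is a prefix of $\sigma$, and $t\uh r$ for the first $r$ bits of $t$. Symmetry of information states that
\begin{equation}\label{eq:symmetry}
K^A(\sigma\tau)=K^A(\sigma)+K^A(\tau\mid\sigma)+O(\log|\sigma\tau|)\,.
\end{equation}

\begin{definition}[see~\cite{LutMay08}]
For $x\in\R^n$ and $r\in\N$, let $K_r(x)=\min\{K(q):q\in\Q^n\cap B_{2^{-r}}(x)\}$. The \emph{dimension} of $x$ is
\[\dim(x)=\liminf_{r\to\infty}\frac{K_r(x)}{r}\,.\]
\end{definition}

We will use the following standard facts without comment. Moving $x$ by $O(2^{-r})$, or changing $r$ by $O(1)$, changes $K_r(x)$ by $O(\log r)$. If $z\in\Z^n$ is within distance $O(1)$ of $2^rx$, then $K(z)=K_r(x)+O(\log r)$. On a bounded set, $K_r(x)=O(r)$. Since $\dim$ is a Borel function, the spectrum of a Borel set is analytic, hence measurable.

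\subsection{Selecting a Simple Element}

A set with many simple elements has a much simpler element, provided that it belongs to a simple family. The size of the family enters only through its double logarithm.

\begin{lem}[cf.~\cite{VerVit10}]\label{lem:select}
Let $\X$ be a finite family of finite sets of strings, and let $h,\ell$ be positive integers. If $X\in\X$ contains more than $2^h\ln(2|\X|)$ strings of complexity less than $\ell$, then it contains a string of complexity at most
\[\ell-h+K(\X)+O(\log\ell)\,.\]
\end{lem}

\begin{proof}
Let $p=2^{-h}$. Enumerate the set $G=\{z:K(z)<\ell\}$, which has fewer than $2^\ell$ elements. We accept or reject each string when it appears. At a given moment, let $G'$ be the set of strings seen, let $a$ be the number accepted, and let
\[W=\sum_Y(1-p)^{-|Y\cap G'|}\,,\]
where $Y$ ranges over the members of $\X$ that contain no accepted string. Consider the potential
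\[\Phi=\frac{W}{|\X|}+\frac{a/p-|G'|}{2^\ell}\,,\]
which is initially 1. When $z$ appears, let $W_z$ be the contribution to $W$ of the sets containing $z$. Accepting or rejecting $z$ changes $\Phi$ by
\[\Delta_1=-\frac{W_z}{|\X|}+\frac{1-p}{p\,2^{\ell}}\qquad\text{or}\qquad\Delta_0=\frac{p}{1-p}\cdot\frac{W_z}{|\X|}-\frac1{2^{\ell}}\,,\]
respectively. Since $p\Delta_1+(1-p)\Delta_0=0$, we can always act so that $\Phi$ does not increase. At the end,
\[\frac{W}{|\X|}+a\,2^{h-\ell}\leq2\,.\]
If $X$ contained no accepted string, then $e^{p|X\cap G|}\leq W\leq2|\X|$, contrary to the hypothesis. So $X$ contains one of the $a\leq2^{\ell-h+1}$ accepted strings. That string is computable from $\X$, $h$, $\ell$, and its position in the order of acceptance. The hypothesis forces $h\leq\ell$, so the bound follows.
\end{proof}

\subsection{Tame Sets}

\begin{definition}\label{def:tame}
A nonempty compact set $E\subseteq\R^n$ is \emph{tame} if there are a total computable function $\Psi$ from strings to finite subsets of $\Q^n$, and strings $y_r$ of length $2^{o(r)}$, such that $\Psi(y_r)$ is within Hausdorff distance $2^{-r}$ of $E$ for all $r$.
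\end{definition}

The sequence $(y_r)$ need not be computable.

\begin{lem}\label{lem:tame}
Every self-similar set is tame. If $E\subseteq\R^m$ is tame and $g$ is a $C^\infty$ map from a neighborhood of $E$ to $\R^n$, then $g(E)$ is tame.
\end{lem}

\begin{proof}
For a self-similar set, let $y_r$ list $O(r)$-bit rational approximations to the similarities, together with a number $j=O(r)$. Let $\Psi$ apply all $j$-fold compositions to the origin.

For the second claim, fix $N$. On each dyadic cube of side $2^{-\lceil r/N\rceil}$ within distance $2^{-r}$ of $E$, replace $g$ by a Taylor polynomial of degree $N$ with coefficients rounded to $O(r)$ bits. The error is $O_N(2^{-r(N+1)/N})$, which is at most $2^{-r-1}$ for large $r$. These polynomials take $O_N(r2^{mr/N})$ bits to list. Evaluating them on a $2^{-r-O(1)}$-approximation of $E$ gives a $2^{-r}$-approximation of $g(E)$. Now let $N$ tend to infinity slowly enough with $r$.
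\end{proof}

\section{The Measure of a Spectrum}\label{sec:measure}

In this section we prove Theorem~\ref{thm:measure} and deduce Theorem~\ref{thm:examples}. We first replace the geometry by a labeling of the binary tree.

\subsection{Labeled Trees}

\begin{definition}
A \emph{tame labeling} is a map $f:\{0,1\}^*\to\{0,1\}^*$ with the following properties.
\begin{enumerate}
\item $f$ is injective on $\{0,1\}^r$ for each $r$.
\item $K(f(\sigma))=O(|\sigma|)$.
\item There are a total computable function $\Theta$ and strings $y'_r$ of length $2^{o(r)}$ such that $f(\sigma)=\Theta(y'_{|\sigma|},\sigma)$ for all $\sigma$.
\end{enumerate}
Given $f$, we write $k(\sigma)=K(f(\sigma))$ and, for $t\in\{0,1\}^\N$,
\[\varphi(t)=\liminf_{r\to\infty}\frac{k(t\uh r)}{r}\,.\]
\end{definition}

\begin{lem}\label{lem:coding}
Let $E$ be tame and Ahlfors $s$-regular. There are numbers $s'$ arbitrarily close to $s$ for which there are a tame labeling $f$ and a map $\gamma:\{0,1\}^\N\to E$ with $\dim(\gamma(t))=s'\varphi(t)$ for all $t$.
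\end{lem}

\begin{proof}
Let $b$ be a large integer and $\kappa=2^{-b}$. By regularity, there is an integer $q=bs-O(1)$ such that, for all $j\geq0$ and $x\in E$, the set $E\cap B_{\kappa^j/4}(x)$ contains $2^q$ points at mutual distances at least $8\kappa^{j+1}$. Put $s'=q/b$. Let $E_j=\Psi(y_{bj+2})$, which is within Hausdorff distance $\kappa^j/4$ of $E$.

We define points $z_w\in E_j$ for $w\in\{0,1\}^{qj}$, starting from the first point of $E_0$. Given $z_w$, search for the first $2^q$-tuple of points of $E_{j+1}$ that lie within $\kappa^j$ of $z_w$ and have mutual distances at least $7\kappa^{j+1}$. Such a tuple exists by the choice of $q$. Call its members $z_{ww'}$, for $w'\in\{0,1\}^q$.

Every descendant of $z_w$ is within $2\kappa^j$ of $z_w$. Hence $\gamma(t)=\lim_jz_{t\uh qj}$ exists and lies in $E$, and distinct strings $w\in\{0,1\}^{qj}$ give points at distance at least $3\kappa^j$.

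For $\sigma\in\{0,1\}^r$, let $j=\lceil r/q\rceil$ and pad $\sigma$ with zeros to a string $w$ of length $qj$. Let $f(\sigma)\in\Z^n$ be obtained by rounding the coordinates of $n2^{bj}z_w$. The separation makes $f$ injective on $\{0,1\}^r$. The construction is computable from $y_2,y_{b+2},\dots,y_{bj+2}$, and it becomes total if we return a default value when a search fails. Finally,
\[k(t\uh r)=K_{bj}(\gamma(t))+O(\log r)\,,\]
which gives both $k(\sigma)=O(|\sigma|)$ and $\dim(\gamma(t))=s'\varphi(t)$.
\end{proof}

\subsection{Trading Randomness for Complexity}

Fix a tame labeling $f$ and an oracle $A$ that computes the function $k$. Write $c(\sigma)=K^A(\sigma)$. Thus $k$ measures the complexity of a label, while $c$ measures the randomness of the path leading to it.

Let $0<u<1$. A finite or infinite sequence $\sigma\sqsupseteq w$ is \emph{$u$-regular above $w$} if $c(\pi)\geq u|\pi|$ for every finite $\pi$ with $w\sqsubseteq\pi\sqsubseteq\sigma$. An infinite sequence $t$ is \emph{full} if $c(t\uh r)/r\to1$.

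The next lemma shows that giving up randomness buys an equal reduction in complexity.

\begin{lem}\label{lem:trade}
Let $0<v<u<1$ and $0<h<u-v$, and let $w$ be a string. For all sufficiently large $r$, if $\sigma\in\{0,1\}^r$ is $u$-regular above $w$, then some $\tau\in\{0,1\}^r$ is $v$-regular above $w$ and satisfies
\[k(\tau)\leq k(\sigma)-hr\,.\]
\end{lem}

\begin{proof}
Choose $h'\in(h,u-v)$ and $\ve>0$ with $h'-3\ve>h$. For $\pi\sqsubseteq\sigma$, let
\[T(\pi)=\{\tau\in\{0,1\}^r:\pi\sqsubseteq\tau\text{ and }k(\tau)\leq k(\sigma)\}\,.\]
Let $\pi^+$ be the shortest prefix of $\sigma$ with $|T(\pi^+)|\leq2^{h'r}$. It exists because $T(\sigma)=\{\sigma\}$. Relative to $A$, the string $\sigma$ is computable from $\pi^+$, $r$, $k(\sigma)$, and its index in $T(\pi^+)$. Therefore
\begin{align*}
c(\pi^+)&\geq c(\sigma)-h'r-O(\log r)\\
&\geq(u-h')r-O(\log r)\,.\tag{by regularity of $\sigma$}
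\end{align*}
In particular, $\pi^+$ is longer than $w$ when $r$ is large. Let $\pi$ be $\pi^+$ with its last bit removed. Then $w\sqsubseteq\pi$ and $|T(\pi)|>2^{h'r}$.

Let $\X$ consist of the sets
\[\{\Theta(y,\tau):\tau\in\{0,1\}^r,\ \pi'\sqsubseteq\tau\}\qquad(|y|\leq2^{\lceil\ve r\rceil},\ |\pi'|\leq r)\,.\]
Then $K(\X)=O(\log r)$, and $\ln(2|\X|)\leq2^{\ve r+3}$ for large $r$. The set of labels of the length-$r$ extensions of $\pi$ belongs to $\X$. By injectivity, it contains more than $2^{h'r}$ strings of complexity at most $k(\sigma)$. Lemma~\ref{lem:select} now gives a string $\tau\sqsupseteq\pi$ of length $r$ with
\[k(\tau)\leq k(\sigma)-(h'-2\ve)r+O(\log r)\leq k(\sigma)-hr\,.\]

It remains to check regularity. The prefixes of $\tau$ between $w$ and $\pi$ are prefixes of $\sigma$, so they satisfy the required inequality. Any longer prefix $\pi''$ of $\tau$ computes $\pi^+$ from $O(\log r)$ further bits, so
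\[c(\pi'')\geq(u-h')r-O(\log r)\geq vr\geq v|\pi''|\,.\qedhere\]
\end{proof}

\begin{lem}\label{lem:continue}
Let $0<v<u<1$. Every sufficiently long string $\sigma$ with $c(\sigma)\geq u|\sigma|$ extends to a full sequence that is $v$-regular above $\sigma$.
\end{lem}

\begin{proof}
By Kraft's inequality, there is a sequence $z$ with $K^A(z\uh j\mid\sigma)\geq j-1$ for all $j$. By equation~\eqref{eq:symmetry},
\[c(\sigma(z\uh j))\geq u|\sigma|+j-O(\log(|\sigma|+j))\,.\]
Hence $\sigma z$ is full. If $\sigma$ is long enough, the right side is at least $v(|\sigma|+j)$ for all $j$.
\end{proof}

Now fix a full sequence $t$ and $u\in(0,1)$. For all large $j$, the sequence $t$ is $u$-regular above $t\uh j$, and we define
\[D_t(u,j)=\inf\left\{\frac{k(\sigma)}{|\sigma|}:\sigma\text{ is a string that is $u$-regular above }t\uh j\right\}\,.\]
For such $j$, a string that is $u$-regular above $t\uh(j+1)$ is also $u$-regular above $t\uh j$. Thus $D_t(u,j)$ is nondecreasing in $j$. It is bounded by an absolute constant depending only on $f$, so we may define
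\[D_t(u)=\lim_{j\to\infty}D_t(u,j)\,.\]

\begin{lem}\label{lem:slope}
Let $t$ be full. Then $D_t(u)-D_t(v)\geq u-v$ whenever $0<v<u<1$. Consequently, if $U\subseteq\R$ is open and $|U|<1$, then $D_t$ has a point of continuity $u$ with $D_t(u)\notin U$.
\end{lem}

\begin{proof}
Fix $h\in(0,u-v)$ and a large $j_0$. For each $j\geq j_0$, choose a string $\sigma_j$ that is $u$-regular above $t\uh j$ and satisfies $k(\sigma_j)/|\sigma_j|\leq D_t(u)+1/j$. These strings are $u$-regular above $t\uh j_0$, and their lengths tend to infinity. Applying Lemma~\ref{lem:trade} to them with $w=t\uh j_0$ gives
\[D_t(v,j_0)\leq D_t(u)-h\,.\]
Letting $j_0\to\infty$ and $h\to u-v$ proves the first claim.

In particular, $D_t$ is increasing, so its set $C$ of continuity points omits only countably many points of $(0,1)$. The inverse of $D_t$ is a 1-Lipschitz map from $D_t(C)$ onto $C$. Hence $D_t(C)$ has outer measure at least 1, and it is not contained in $U$.
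\end{proof}

\subsection{Constructing a Point}

The function $D_t$ depends on $t$, so the values available to us may change at every stage of the construction. This is harmless if the target is a closed set rather than a single value.

\begin{lem}\label{lem:range}
For every tame labeling, the range of $\varphi$ has outer measure at least 1.
\end{lem}

\begin{proof}
Let $U\subseteq\R$ be open with $|U|<1$. We construct $t$ with $\varphi(t)\notin U$.

Let $t_0$ be any full sequence, and let $\sigma_0$ be the empty string. At stage $i\geq1$, we are given a full sequence $t_{i-1}\sqsupseteq\sigma_{i-1}$, and we write $D=D_{t_{i-1}}$. By Lemma~\ref{lem:slope}, choose a continuity point $u$ of $D$ with
\[d_i:=D(u)\notin U\,.\]
By continuity, choose $v<u$ with $D(v)>d_i-1/i$. Next choose $j_i>|\sigma_{i-1}|$ so large that
\begin{itemize}
\item $t_{i-1}$ is $u$-regular above $w_i:=t_{i-1}\uh j_i$,
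\item $D(v,j_i)>d_i-1/i$, and
\item Lemma~\ref{lem:continue}, for these $u$ and $v$, applies to all strings of length at least $j_i$.
\end{itemize}
Since $D(u,j_i)\leq d_i$, there is a string $\sigma_i$ that is $u$-regular above $w_i$ and satisfies
\begin{equation}\label{eq:dip}
k(\sigma_i)<(d_i+1/i)\,|\sigma_i|\,.
\end{equation}
Extend $\sigma_i$ by Lemma~\ref{lem:continue} to a full sequence $t_i$. Then $t_i$ is $v$-regular above $w_i$, so the definition of $D(v,j_i)$ gives
\begin{equation}\label{eq:floor}
k(t_i\uh r)>(d_i-1/i)\,r\qquad\text{for all }r\geq j_i\,.
\end{equation}

The strings $w_1\sqsubseteq\sigma_1\sqsubseteq w_2\sqsubseteq\sigma_2\sqsubseteq\cdots$ are prefixes of a single sequence $t$, which agrees with $t_i$ on its first $j_{i+1}$ bits. By inequalities~\eqref{eq:dip} and~\eqref{eq:floor},
\[\left|\min_{j_i\leq r<j_{i+1}}\frac{k(t\uh r)}{r}-d_i\right|<\frac1i\,.\]
Therefore $\varphi(t)=\liminf_id_i$. The numbers $d_i$ are bounded and lie in the closed set $\R\setminus U$, so $\varphi(t)\notin U$.
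\end{proof}

{\renewcommand{\thethm}{\ref{thm:measure}}
\begin{thm}
If $E\subseteq\R^n$ is tame and Ahlfors $s$-regular, then $|\spec(E)|\geq s$.
\end{thm}
\addtocounter{thm}{-1}}

\begin{proof}
With $s'$ and $f$ as in Lemma~\ref{lem:coding}, the set $\spec(E)$ contains the range of $s'\varphi$. Lemma~\ref{lem:range} gives $|\spec(E)|\geq s'$, and we let $s'\to s$.
\end{proof}

{\renewcommand{\thethm}{\ref{thm:examples}}
\begin{thm}
Let $E\subseteq\R^n$ be a $C^\infty$ submanifold or a self-similar set. Then $|\spec(E)|\geq\dimH(E)$.
\end{thm}
\addtocounter{thm}{-1}}

\begin{proof}
We may assume that $s=\dimH(E)>0$. A submanifold contains a smooth bi-Lipschitz image of a closed $s$-dimensional cube. This image is Ahlfors $s$-regular. It is tame by Lemma~\ref{lem:tame}, because a cube is self-similar. So Theorem~\ref{thm:measure} applies.

Suppose that $E$ is self-similar, and let $\delta>0$ be small. Then $E$ is the union of its images under finitely many compositions of the defining similarities, with ratios in $[c\delta,\delta]$ for a constant $c>0$. Choose a maximal disjoint family of these images, and let $N_\delta$ be its size. Every image meets a chosen one, so $N_\delta$ balls of radius $O(\delta)$ cover $E$. Hence $N_\delta\geq\delta^{-s+o(1)}$.

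The chosen compositions generate a self-similar subset of $E$ with disjoint pieces. This subset is tame and Ahlfors regular, with exponent at least
\[\frac{\log N_\delta}{\log(1/(c\delta))}\geq s-o(1)\,.\]
Apply Theorem~\ref{thm:measure} to it and let $\delta\to0$.
\end{proof}

\section{Intervals in a Spectrum}\label{sec:interval}

Let $P\subseteq\R^n$ be an affine subspace of dimension $m\geq1$. Fix a closed $m$-dimensional cube $Q_0\subseteq P$ whose side is a power of 2. A \emph{subcube} is a closed cube obtained from $Q_0$ by repeated bisection, so each subcube has $2^m$ children. For a subcube $Q$, let
\[M_r(Q)=\max_{x\in Q}K_r(x)\,.\]

Every subcube contains a point whose complexity is far below this maximum. This fact needs no hypothesis.

\begin{lem}\label{lem:low}
For each subcube $Q$ and all large $r$, some $y\in Q$ satisfies
\[K_r(y)\leq M_r(Q)-mr+O_Q(\log r)\,.\]
\end{lem}

\begin{proof}
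Consider the parallelepipeds $\widetilde Q$ spanned by a vertex and $m$ edge vectors that have coordinates in $2^{-r}\Z$ and absolute value at most a large constant. Let $\X$ consist of the sets of integer points within distance $n$ of $2^r\widetilde Q$. Then $K(\X)=O(\log r)$ and $|\X|=2^{O(r)}$.

Some $\widetilde Q$ is within Hausdorff distance $O(2^{-r})$ of $Q$. The corresponding set $X$ has at least $c_Q2^{mr}$ elements for some $c_Q>0$, and each has complexity at most $M_r(Q)+O(\log r)$. By Lemma~\ref{lem:select}, some $z\in X$ has $K(z)\leq M_r(Q)-mr+O_Q(\log r)$. Take $y\in Q$ nearest to $2^{-r}z$.
\end{proof}

The Kakeya hypothesis shows that such points are rare, uniformly over all subcubes.

\begin{lem}\label{lem:spread}
Suppose that the Kakeya maximal conjecture holds in $\R^n$. There is a function $e_0(r)=o(r)$ such that, for all subcubes $Q$ and all integers $0\leq a\leq r$,
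\[\vol_m\{y\in Q:K_r(y)<M_r(Q)-na-e_0(r)\}<2^{-a}\vol_m(Q)\,.\]
\end{lem}

\begin{proof}
Let $\ell\leq M_r(Q)$ be an integer such that $Y=\{y\in Q:K_r(y)\leq\ell\}$ has volume at least $2^{-a}\vol_m(Q)$. It suffices to prove, for every $\ve>0$ and $x\in Q$, that
\begin{equation}\label{eq:spread}
K_r(x)\leq\ell+na+\ve r+O_\ve(\log r)\,,
\end{equation}
with a constant independent of $Q$, $a$, and $\ell$. Let $L=\diam(Q)$. If $L\leq2^{-r}$, this is immediate, so assume that $L>2^{-r}$.

By polar coordinates in $P$ centered at $x$, some segment $I$ of length $L$ starting at $x$ meets $Y$ in length at least $c\,2^{-a}L$, where $c>0$ depends only on $m$.

Let $G$ be the union of the open balls of radius $4\cdot2^{-r}$ centered at rational points of complexity at most $\ell$. Then $\vol_n(G)=O(2^{\ell-nr})$, and $G$ contains the $3\cdot2^{-r}$-neighborhood of $Y$.

For a small rational $c'>0$ depending only on $n$, define $G^+$ as follows. A point $x'$ lies in $G^+$ if some segment of length $L$ through $x'$ has more than a $c'2^{-a}$ fraction of its $2^{-r}$-neighborhood in $G$. Translating $I$ shows that $B_{2^{-r}}(x)\subseteq G^+$. Theorem~\ref{thm:nikodym}, rescaled by $L$, and Chebyshev's inequality give
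\[\vol_n(G^+)=O_\ve\big(2^{\ve r+na}\vol_n(G)\big)=O_\ve\big(2^{\ell+na+\ve r-nr}\big)\,.\]

The set $G$ is effectively open, and hence so is $G^+$, uniformly in $r$, $a$, $\ell$, and $L$. These parameters take $O(\log r)$ bits to specify. Using compactness, we can therefore enumerate the closed dyadic cubes of side $2^{-r-n}$ contained in $G^+$. There are $O_\ve(2^{\ell+na+\ve r})$ of them, and one contains $x$. Its position in the enumeration proves inequality~\eqref{eq:spread}.
\end{proof}

{\renewcommand{\thethm}{\ref{thm:interval}}
\begin{thm}
Suppose that the Kakeya maximal conjecture holds in $\R^n$, and let $P\subseteq\R^n$ be an affine subspace of dimension $m\geq1$. Then almost all points of $P$ have the same dimension $\alpha$, no point of $P$ has larger dimension, and $[\alpha-m,\alpha]\subseteq\spec(P)$.
\end{thm}
\addtocounter{thm}{-1}}

\begin{proof}
Apply Lemma~\ref{lem:spread} with $a=m$ and with $a=\lceil2\log r\rceil$. We obtain a function $e(r)=o(r)$ such that the following hold for every subcube $Q$ and all $r\geq m+4$.
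\begin{enumerate}
\item[(i)] If $Q'$ is a child of $Q$, then $M_r(Q')\geq M_r(Q)-e(r)$.
\item[(ii)] Outside a fraction $r^{-2}$ of $Q$, every $x\in Q$ has $K_r(x)\geq M_r(Q)-e(r)$.
\end{enumerate}
Let
\[\alpha=\liminf_{r\to\infty}\frac{M_r(Q_0)}{r}\,.\]
By (i), we get the same value with any fixed subcube in place of $Q_0$. No point of $Q_0$ has dimension greater than $\alpha$. By (ii) and the Borel--Cantelli lemma, almost every point of $Q_0$ has dimension $\alpha$. Any two choices of $Q_0$ lie in a third, so $\alpha$ does not depend on this choice. This proves the first two claims.

Fix $d\in[\alpha-m,\alpha]$, and let $x_0\in Q_0$ have dimension $\alpha$. We construct points $x_i\in Q_0$ of dimension $\alpha$ and precisions $r_1\leq R_1<r_2\leq R_2<\cdots$ such that
\begin{align}
|x_i-x_{i-1}|&\leq\sqrt m\,2^{-r_i}\,,\label{eq:close}\\
K_r(x_i)&\geq(d-2/i)\,r\qquad\text{for all }r\geq r_i\,,\label{eq:lower}\\
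K_{R_i}(x_i)&\leq(d+3/i)\,R_i\,.\label{eq:upper}
\end{align}

At stage $i$, put $\ve=1/i$. Choose $r_i\geq m+4$, larger than all earlier precisions, such that $e(r)\leq\ve r$ and $K_r(x_{i-1})\geq(\alpha-\ve)r$ for all $r\geq r_i$. We also require $2^{-r_i}$ to be at most the side of $Q_0$. For each subcube $Q$, define
\[\beta(Q)=\inf_{r\geq r_i}\frac{M_r(Q)}{r}\,.\]
By (i), passing to a child lowers $\beta$ by at most $\ve$.

Let $Q$ be a subcube of side $2^{-r_i}$ containing $x_{i-1}$. Then
\[\beta(Q)\geq\alpha-\ve\geq d-\ve\,.\]
There are arbitrarily large $r$ with $M_r(Q)\leq(\alpha+\ve)r$. For a large such $r$, let $y\in Q$ be given by Lemma~\ref{lem:low}, and let $Q^*\subseteq Q$ be a subcube of side $2^{-r}$ containing $y$. Then
\begin{align*}
\beta(Q^*)&\leq\frac{K_r(y)+O(\log r)}{r}\\
&\leq\alpha-m+2\ve\tag{by Lemma~\ref{lem:low}}\\
&\leq d+2\ve\,.
\end{align*}

Descend from $Q$ to $Q^*$ one child at a time, and let $Q'$ be the last cube on the way with $\beta(Q')\geq d-\ve$. Either $Q'=Q^*$, or the next cube has $\beta<d-\ve$. In both cases,
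\[d-\ve\leq\beta(Q')\leq d+2\ve\,.\]
Since $\sum_{r\geq r_i}r^{-2}<1$, property (ii) gives a point $x_i\in Q'$ with
\[K_r(x_i)\geq M_r(Q')-e(r)\qquad\text{for all }r\geq r_i\,.\]
This point has dimension $\alpha$ and satisfies inequalities~\eqref{eq:close} and~\eqref{eq:lower}. Choosing $R_i\geq r_i$ with $M_{R_i}(Q')\leq(d+3\ve)R_i$ gives inequality~\eqref{eq:upper}.

By inequality~\eqref{eq:close}, the points $x_i$ converge to some $x\in Q_0$ with $|x-x_i|=O(2^{-r_{i+1}})$. Thus
\[K_r(x)=K_r(x_i)+O(\log r)\qquad\text{for }r_i\leq r<r_{i+1}\,.\]
Inequalities~\eqref{eq:lower} and~\eqref{eq:upper} now give $\dim(x)=d$.
\end{proof}

\section{Conclusion}

For manifolds and self-similar sets, Hausdorff dimension is a lower bound not only for the top of the dimension spectrum but also for its measure. The proof uses no incidence geometry, which is why it works in every codimension. For lines, the remaining possibility is a spectrum of measure at least 1 with gaps, and Theorem~\ref{thm:interval} shows that such a line could fail Lutz's conjecture only if the Kakeya maximal conjecture also fails. We leave open whether the spectrum of every tame Ahlfors $s$-regular set contains an interval of length $s$, and whether the analogues of these results hold for strong dimension.

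\end{document}
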